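\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand\RR{\mathbb{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sHom{\operatorname{\mathscr{H}om}}
\newcommand\ms{\operatorname{SS}}
\newcommand\msif{\operatorname{SS}^{\infty}}
\newcommand\supp{\operatorname{supp}}
\newcommand\id{\operatorname{id}}
\newcommand\wsh{\operatorname{\mathfrak{w}sh}}
\newcommand\twsh{\widetilde{\wsh}}
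\newcommand\wrap{\mathfrak{W}}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Wrapped sheaves from a single flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kuo's theorem that, for a subanalytic singular isotropic $\Lambda\subseteq S^*M$, wrapped sheaves are equivalent to the compact objects among sheaves microsupported in $\Lambda$. We wrap by one autonomous flow and compute morphisms on $M\times\RR$, where the microsupports involved are automatically disjoint.

The same proof shows that the comparison functor is fully faithful for every closed $\Lambda$, and is an equivalence whenever $\Lambda$ has smaller dimension than $M$.
\end{abstract}

\tableofcontents

\section{Introduction}

Kashiwara and Schapira \cite{KS} attach to a sheaf $F$ on a manifold $M$ its microsupport $\ms(F)\subseteq T^*M$, whose part at infinity is a closed subset $\msif(F)$ of the cosphere bundle $S^*M$. A closed set $\Lambda\subseteq S^*M$ therefore determines a category $\Sh_\Lambda(M)$, consisting of the sheaves with $\msif(F)\subseteq\Lambda$. For subanalytic isotropic $\Lambda$, Nadler \cite{Nadler} proposed its subcategory of compact objects $\Sh_\Lambda(M)^c$ as a model for the partially wrapped Fukaya category of $T^*M$. Ganatra, Pardon and Shende \cite{GPS3} proved that it is one.

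Kuo \cite{Kuo} explained within sheaf theory why these compact objects deserve to be called wrapped. By the work of Guillermou, Kashiwara and Schapira \cite{GKS}, contact isotopies move sheaves, and positive isotopies give continuation maps. Kuo's category $\wsh_\Lambda(M)$ starts from compactly supported constructible sheaves whose microsupport avoids $\Lambda$, and inverts the continuation maps of isotopies supported away from $\Lambda$. The left adjoint of the inclusion $\Sh_\Lambda(M)\subseteq\Sh(M)$ induces a \emph{comparison functor} $\wrap^+_\Lambda$ out of this category. The main theorem of that paper, \cite[Theorem 1.3]{Kuo}, says that it is an equivalence onto $\Sh_\Lambda(M)^c$. Our purpose is to give a simpler proof.

\begin{remark}
The original proof is the only one we know of; later works such as \cite{KL2,GKLW,Liu} quote it. Following the strategy of \cite{GPS3}, it begins with the conormal of a Whitney triangulation. There it finds generators of $\wsh_\Lambda(M)$ by stabilization, the h-cobordism theorem and general position, and computes their morphisms by the gapped nearby cycle theorem of Nadler and Shende \cite{NS}. It then passes to general $\Lambda$ by stop removal on both sides, matching linking disks with microstalks.

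None of these steps occurs below, and we use no lemma of \cite{Kuo}. Apart from the theory needed to define $\wsh_\Lambda(M)$, our one substantial input is the textbook isomorphism $\sHom(G,1)\otimes F\simeq\sHom(G,F)$ for sheaves with disjoint microsupports and $G$ constructible \cite[Proposition 5.4.14]{KS}. Compact generation of $\Sh_\Lambda(M)$ comes out of the proof as well.

Several ingredients do have precedents. Building a microlocal projector by integrating the quantization of one autonomous flow over time, as in Proposition \ref{adjoint}, is a method of Tamarkin and Chiu \cite{Tamarkin,Chiu1,Chiu2}; see \cite{KSZ,Zhang} for its relation to wrapping. Writing an infinite wrapping as a pushforward from $M\times\RR$, and studying a sheaf Hom there, are ideas of \cite[Section 5.2]{Kuo}. The dual $\sHom(G,1)$ is used together with wrappings by Kuo and Li \cite{KL1,KL2}. Lemma \ref{generation}(2) is \cite[Remark 4.2]{Kuo}, and its proof is the positivity trick of \cite[Lemma 3.27]{GPS1}. What we believe to be new is Theorem \ref{key} and the route from it to Theorem \ref{main}.
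\end{remark}

We now state the results precisely. Let $M$ be a real analytic manifold and $\Lambda\subseteq S^*M$ a closed subset. Call a sheaf $G$ \emph{basic} if it is constructible with perfect stalks, has compact support, and satisfies $\msif(G)\cap\Lambda=\varnothing$. Choose an autonomous Hamiltonian $h\geq0$ with complete flow whose zero set is exactly $\Lambda$. Its quantization turns any sheaf $F$ into a sequence $F=F_0\to F_1\to\cdots$, whose colimit is the value at $F$ of the left adjoint above.

\begin{theorem}\label{key}
For every basic sheaf $G$ and every $F\in\Sh(M)$, the canonical map
\[ \colim_n\Hom(G,F_n)\longrightarrow\Hom(G,\colim_nF_n) \]
is an isomorphism.
\end{theorem}

This is proved in subsection \ref{sec:hom}. From it we deduce, in subsection \ref{sec:proof}, the following form of Kuo's theorem.

\begin{theorem}\label{main}
For every closed $\Lambda\subseteq S^*M$, the comparison functor is a fully faithful functor
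\[ \wrap^+_\Lambda:\wsh_\Lambda(M)\longrightarrow\Sh_\Lambda(M)^c. \]
It is an equivalence if $\Lambda$ is covered by countably many $C^1$ submanifolds of dimension less than $\dim M$. In particular, it is an equivalence if $\Lambda$ is a subanalytic singular isotropic.
\end{theorem}

Theorem \ref{key} is not formal: $G$ is rarely compact in $\Sh(M)$, and $\msif(F_t)$ may keep crossing $\msif(G)$ for all time. The crossings disappear when the family $(F_t)$ is viewed as one sheaf on $M\times\RR$. If $\tau$ is the covector dual to time, this sheaf has microsupport in $\{\tau=-h\}$, while the constant family $G$ has microsupport at infinity in $\{\tau=0,\ h>0\}$. The sheaf Hom between the two families is therefore a tensor product, and Theorem \ref{key} becomes the projection formula. Full faithfulness then follows from the calculus of fractions. For essential surjectivity, it is enough to observe that the constant sheaf on almost every small ball is basic.

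\section{Microlocal sheaf theory}

This section fixes notation and states the standard results that we use.

\subsection{Stable categories}

Categories are $\infty$-categories. As in \cite{Kuo}, the coefficients are $\cV=\operatorname{Ind}(\cV_0)$ for a small stable rigid symmetric monoidal category $\cV_0$, and compact objects of $\cV$ are called perfect. We write $\Hom(G,F)\in\cV$ for the enriched Hom and $[G,F]$ for the group of homotopy classes of maps. Since the unit $1\in\cV$ is compact, passing from the former to the latter commutes with filtered colimits. A \emph{thick} subcategory is a full stable subcategory closed under retracts.

If $\sC$ is a thick subcategory of a small stable category $\sA$, the homotopy category of $\sA/\sC$ is the usual Verdier quotient \cite[Section 5]{BGT}. Thus every morphism $G\to F$ in it is a fraction $s^{-1}f$, where $f:G\to F'$ and $s:F\to F'$ are maps in $\sA$ and the cofiber of $s$ lies in $\sC$. We also use the following criterion.

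\begin{proposition}[{\cite[Theorem 2.1]{Neeman}}]\label{neeman}
Let $S$ be a set of compact objects, closed under shifts, in a stable category with small colimits. Suppose that $Y=0$ whenever $[P,Y]=0$ for all $P\in S$. Then the thick subcategory generated by $S$ contains every compact object.
\end{proposition}

\subsection{Microsupport}

Manifolds are Hausdorff and second countable. For a manifold $X$, we denote by $\Sh(X)$ the category of $\cV$-valued sheaves, with its six operations \cite{Volpe}. Isomorphisms can be tested on stalks. The results of \cite{KS,GKS} were first stated for complexes of modules. Like \cite{Kuo}, we use them with coefficients in $\cV$; see \cite{RS,JT,Zhang} for this extension.

We call a sheaf on a real analytic manifold \emph{constructible} if it has perfect stalks and is locally constant on the strata of a subanalytic stratification. The second condition is equivalent to $\msif$ being a subanalytic singular isotropic \cite[Theorem 8.4.2]{KS}. We put $G^\vee\coloneqq\sHom(G,1_X)$.

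\begin{proposition}\label{standard}
Let $X$ be a real analytic manifold and $F\in\Sh(X)$.
\begin{enumerate}
\item (\cite[Proposition 5.1.3, Exercise V.7]{KS}, \cite[Proposition 3.4]{GV}) The sheaves with microsupport in a given closed conic subset of $T^*X$ form a thick subcategory closed under colimits.
\item (\cite[Proposition 5.4.5]{KS}) If $f:X'\to X$ is a submersion, then
\[ \ms(f^*F)=\{(x,df_x^*\xi)\mid(f(x),\xi)\in\ms(F)\}. \]
\item (\cite[Proposition 5.3.3]{KS}) Let $B\subseteq X$ be an open set with smooth boundary, and let $A_B$ be the constant sheaf on $B$ with stalk $A\in\cV$, extended by zero. Then $\msif(A_B)$ lies in the outward conormal of $\partial B$.
\item (\cite[Propositions 5.4.14 and 8.4.9]{KS}) If $G$ is constructible and $\msif(G)\cap\msif(F)=\varnothing$, the natural map $G^\vee\otimes F\to\sHom(G,F)$ is an isomorphism.
\end{enumerate}
\end{proposition}

Note that (4) places no finiteness condition on $F$.

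\section{Isotopies of sheaves}

\subsection{Continuation maps}

Let $p:X\times\RR\to X$ be the projection and $(t,\tau)$ the coordinates on $T^*\RR$. Since $p^!=p^*[1]$, the functor $p_![1]$ is left adjoint to $p^*$. For $E\in\Sh(X\times\RR)$, let $E_t\in\Sh(X)$ be the slice at time $t$. For an interval $J$, put $E_J\coloneqq E\otimes1_{X\times J}$.

Suppose $\ms(E)\subseteq\{\tau\leq0\}$. The microlocal cut-off lemma \cite[Proposition 5.2.3]{KS} shows that restriction $\Gamma(U\times(a,c);E)\to\Gamma(U\times(a,b);E)$ is an isomorphism for $U$ open and $a<b<c$. Passing to the colimit over neighborhoods gives $\Gamma(\{x\}\times[a,b];E)\simeq E_{(x,a)}$. In other words $p_!E_{(a,b]}=0$, and this holds for $a=-\infty$ too, because $p_!$ preserves colimits. Hence, for $a<t$, there are isomorphisms
\begin{equation}\label{slice}
E_t\xrightarrow{\ \sim\ }p_!E_{(a,t)}[1]\xrightarrow{\ \sim\ }p_!E_{(-\infty,t)}[1].
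\end{equation}

\begin{definition}[\cite{GKS}, {\cite[Section 3.1]{Kuo}}]
For $s\leq t$, the \emph{continuation map} $E_s\to E_t$ is the map induced through \eqref{slice} by the inclusion $(-\infty,s)\subseteq(-\infty,t)$.
\end{definition}

By \eqref{slice}, any inclusion of nonempty intervals $(a,s)\subseteq(b,t)$ induces the same map. So the map depends only on the restriction of $E$ to $X\times J$, for any open interval $J\supseteq[s,t]$. It is an isomorphism if $E$ is pulled back from $X$. As the intervals $(-\infty,n)$ exhaust $\RR$, we have
\begin{equation}\label{colimit}
\colim_nE_n=p_!E[1].
\end{equation}

\subsection{Sheaf-theoretical wrappings}

A \emph{Hamiltonian} $k$ will mean a smooth function $k_t(x,\xi)$ on $(T^*M\setminus0_M)\times\RR$, positively homogeneous of degree one in $\xi$, whose flow $\varphi^k_t$ exists for all time. Such flows are the same as contact isotopies of $S^*M$, and the positive isotopies are those with $k\geq0$. We view the support and the zero set of $k_t$ as subsets of $S^*M$. Extend $k$ by $0$ over the zero section, and define the closed conic set
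\[ \Sigma_k\coloneqq\{\tau=-k_t(x,\xi)\}\subseteq T^*(M\times\RR). \]
We use sheaf quantization in the following form.

\begin{theorem}[{\cite[Theorem 3.7, Proposition 3.12]{GKS}}]\label{gks}
Let $J$ be an open interval and $t\in J$. Then $E\mapsto E_t$ is an equivalence from the category of sheaves on $M\times J$ with microsupport in $\Sigma_k$ to $\Sh(M)$.

Let $F^k$ be the sheaf on $M\times\RR$ with $\ms(F^k)\subseteq\Sigma_k$ and $F^k_0=F$. Then $\msif(F^k_t)=\varphi^k_t(\msif(F))$, and this set contains $(x,[\xi])$ for every nonzero $(x,\xi,t,\tau)\in\ms(F^k)$.
\end{theorem}

The sheaf $F^k$ is the convolution of $F$ with the kernel constructed in \cite{GKS}. Uniqueness of that kernel gives the usual composition law: if $\varphi^m_t=\varphi^l_t\circ\varphi^k_t$ for all $t$, then $F^m_t\simeq(F^k_t)^l_t$. If $k\geq0$, then $\Sigma_k\subseteq\{\tau\leq0\}$, so there are continuation maps $F^k_s\to F^k_t$, natural in $F$.

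From now on we fix a closed set $\Lambda\subseteq S^*M$ and put $\Omega\coloneqq S^*M\setminus\Lambda$.

\begin{lemma}\label{invert}
Let $k\geq0$ vanish on $\Lambda$ at all times, and let $Y\in\Sh_\Lambda(M)$. Then $Y^k=p^*Y$, and $\Hom(-,Y)$ sends every continuation map $F^k_s\to F^k_t$ to an isomorphism.
\end{lemma}

\begin{proof}
Both $\tau$ and $k$ vanish on $\ms(p^*Y)$, so $Y^k=p^*Y$. For an open interval $J$, adjunction then gives
\[ \Hom(p_!F^k_J[1],Y)=\Hom(F^k|_{M\times J},Y^k|_{M\times J}), \]
and inclusions of intervals act on the right by restriction. By Theorem \ref{gks}, restriction to a smaller nonempty interval is an equivalence on sheaves with microsupport in $\Sigma_k$.
\end{proof}

\subsection{Wrapping by one flow}

\begin{lemma}
There is a time-independent Hamiltonian $h\geq0$ with zero set $\Lambda$.
\end{lemma}

\begin{proof}
Choose time-independent Hamiltonians $h_1,h_2,\ldots\geq0$, each with compact support in $\Omega$, such that the sets $\{h_i>0\}$ cover $\Omega$. Fix a complete Riemannian metric on $S^*M$. Take $\epsilon_i>0$ so small that $h=\sum\epsilon_ih_i$ converges in $C^\infty$ and the contact vector field of $\epsilon_ih_i$ has length at most $2^{-i}$. The vector field of $h$ is then bounded, hence complete.
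\end{proof}

Fix any such $h$. It is conserved by its own flow, so the flow preserves $\Omega$. For $F\in\Sh(M)$, we abbreviate $F_n\coloneqq F^h_n$, write $c_n:F\to F_n$ for the continuation map, and use \eqref{colimit} to set
\[ LF\coloneqq\colim_nF_n=p_!F^h[1]. \]
Let $\eta:F=F_0\to LF$ be the canonical map.

\begin{proposition}\label{adjoint}
The functor $L$ takes values in $\Sh_\Lambda(M)$. It is left adjoint to the inclusion $\Sh_\Lambda(M)\subseteq\Sh(M)$, with unit $\eta$.
\end{proposition}

\begin{proof}
Define $a,q:M\times\RR^2\to M\times\RR$ by $a(x,t,s)=(x,t+s)$ and $q(x,t,s)=(x,t)$. The $ds$-component of every covector in $\ms(a^*F^h)$ is nonpositive. Base change, followed by \eqref{colimit} in the variable $s$, gives
\[ p^*LF=q_!a^*F^h[1]=\colim_n\,(a^*F^h)|_{s=n}. \]
Each term on the right is a translate of $F^h$ in time. Since $h$ is time-independent, each has microsupport in $\Sigma_h$, and hence so does the colimit. But $\ms(p^*LF)=\ms(LF)\times0_\RR$. Thus $h$ vanishes on $\ms(LF)$, which means that $LF\in\Sh_\Lambda(M)$.

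For $Y\in\Sh_\Lambda(M)$, Lemma \ref{invert} shows that $\eta$ induces an isomorphism from $\Hom(LF,Y)=\lim_n\Hom(F_n,Y)$ to $\Hom(F,Y)$.
\end{proof}

\section{The category of wrapped sheaves}

\subsection{Definition}

Call a Hamiltonian $k$ \emph{admissible} if all the $k_t$ are supported in one compact subset of $\Omega$. A \emph{wrapping map} is a continuation map $F\to F^k_t$ with $k\geq0$ admissible and $t\geq0$. By rescaling, one can always take $t=1$.\footnote{In \cite{Kuo}, isotopies are also reparametrized to be stationary near their endpoints. This pulls $F^k$ back along a nondecreasing surjection $\RR\to\RR$, and changes neither the final slice nor the continuation map.} Recall that $G$ is basic if it is constructible, $\supp(G)$ is compact and $\msif(G)\subseteq\Omega$.

\begin{definition}[{\cite[Definition 4.1]{Kuo}}]
Let $\twsh_\Lambda(M)\subseteq\Sh(M)$ be the thick subcategory generated by the sheaves $G^k_1$ with $G$ basic and $k$ admissible.\footnote{Perfectness of the stalks is left implicit in \cite[Section 4.1]{Kuo} and is used in \cite[Sections 4.2 and 5.1]{Kuo}. Without it the theorem fails when $M$ is a point.} Let $\sC_\Lambda(M)$ be the thick subcategory generated by the cofibers of the wrapping maps out of objects of $\twsh_\Lambda(M)$. The category of \emph{wrapped sheaves} $\wsh_\Lambda(M)$ is the idempotent completion of $\twsh_\Lambda(M)/\sC_\Lambda(M)$.
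\end{definition}

By the composition law, $\twsh_\Lambda(M)$ is preserved by $F\mapsto F^k_1$ for admissible $k$, so it does contain $\sC_\Lambda(M)$. For every $F\in\twsh_\Lambda(M)$, the set $\msif(F)$ is a compact subset of $\Omega$, since this holds for the generators and passes to cofibers and retracts.

\subsection{Generation}

We need only two facts about this category.

\begin{lemma}\label{generation}
\leavevmode
\begin{enumerate}
\item For $F\in\twsh_\Lambda(M)$, each $c_n:F\to F_n$ is a wrapping map. Hence $F_n\in\twsh_\Lambda(M)$, and $c_n$ is invertible in $\wsh_\Lambda(M)$.
\item If $G$ is basic and $k$ is admissible, then $G^k_1\simeq G$ in $\wsh_\Lambda(M)$. Hence the basic sheaves generate $\wsh_\Lambda(M)$ as a thick subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\bigcup_{|t|\leq n+1}\varphi^h_t(\msif(F))$ is compact in $\Omega$. Choose $\chi\geq0$ in $C^\infty_c(\Omega)$ equal to $1$ on it. Over the time interval $(-n-1,n+1)$ the microsupport of $F^h$ lies in $\Sigma_{\chi h}$, so $F^h=F^{\chi h}$ there by Theorem \ref{gks}. Thus $c_n$ is a continuation map of the admissible Hamiltonian $\chi h$.

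(2) Changing $k$ outside a neighborhood of the time interval $[0,1]$ does not affect $G^k_1$, so we may assume $k_t=0$ for large $|t|$. Then there is a time-independent admissible $l\geq0$ with $l+k_t\geq0$ for all $t$. The isotopy $\varphi^l_t\circ\varphi^k_t$ has the admissible Hamiltonian
\[ m_t=l+k_t\circ(\varphi^l_t)^{-1}=(l+k_t)\circ(\varphi^l_t)^{-1}\geq0. \]
So there are wrapping maps $G\to G^m_1\simeq(G^k_1)^l_1\leftarrow G^k_1$.
\end{proof}

\section{The comparison functor}

\subsection{Definition}

By Lemma \ref{invert} and Proposition \ref{adjoint}, $L$ sends wrapping maps to isomorphisms. It therefore kills $\sC_\Lambda(M)$ and induces an exact functor
\[ \wrap^+_\Lambda:\wsh_\Lambda(M)\longrightarrow\Sh_\Lambda(M). \]
Being induced by the left adjoint of the inclusion, this is the comparison functor of \cite[Section 5.1]{Kuo}. Its description as a colimit over all wrappings is not needed for the proof, and is recovered in the appendix.

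\begin{lemma}\label{compact}
The functor $\wrap^+_\Lambda$ takes values in $\Sh_\Lambda(M)^c$.
\end{lemma}

\begin{proof}
Let $G$ be basic. For $Y\in\Sh_\Lambda(M)$, Proposition \ref{standard}(4) and the compactness of $\supp(G)$ give
\[ \Hom(LG,Y)=\Hom(G,Y)=\Gamma_c(M;G^\vee\otimes Y). \]
The last expression preserves colimits in $Y$, so $LG$ is compact. Now apply Lemma \ref{generation}(2).
\end{proof}

\subsection{Morphisms into an infinite wrapping}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{key}]
We first compute the source of the map. By \eqref{slice}, the sequence $(F_n)_{n\geq1}$ is the sequence $p_!F^h_{(-n,n)}[1]$. The map $p$ is proper on the support of $F^h_{(-n,n)}$, and $G$ has compact support. Hence, compatibly with $n$,
\[ \Hom(G,F_n)=\Hom(p^*G,F^h_{(-n,n)})[1]=\Gamma_c\bigl(M\times\RR;\sHom(p^*G,F^h_{(-n,n)})\bigr)[1]. \]
Over any bounded open time interval, the sequence $\sHom(p^*G,F^h_{(-n,n)})$ is eventually constant with value $\sHom(p^*G,F^h)$. So this sheaf is its colimit. Since $\Gamma_c$ preserves colimits,
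\[ \colim_n\Hom(G,F_n)=\Gamma_c\bigl(M\times\RR;\sHom(p^*G,F^h)\bigr)[1]. \]

A nonzero covector in $\ms(p^*G)$ has $\tau=0$ and $h>0$, so it does not lie in $\Sigma_h\supseteq\ms(F^h)$. Proposition \ref{standard}(4), applied on $M\times\RR$, gives $\sHom(p^*G,F^h)=(p^*G)^\vee\otimes F^h$. Moreover $(p^*G)^\vee=p^*(G^\vee)$, because $p^!=p^*[1]$. The projection formula now yields
\begin{equation}\label{formula}
\colim_n\Hom(G,F_n)\simeq\Gamma_c(M;G^\vee\otimes p_!F^h[1])=\Gamma_c(M;G^\vee\otimes LF).
\end{equation}

The canonical map $\colim_n\Hom(G,F_n)\to\Hom(G,LF)$ is a natural transformation between exact functors of $F$. If $LF=0$, both sides vanish, the left one by \eqref{formula}. If $F\in\Sh_\Lambda(M)$, the sequence $F_n$ is constant by Lemma \ref{invert}, so the map is again an isomorphism. An arbitrary $F$ is an extension of sheaves of these two kinds, since $LF\in\Sh_\Lambda(M)$ and $L$ kills the fiber of $\eta:F\to LF$.
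\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Full faithfulness.} Write $[-,-]_w$ for homotopy classes of maps in the quotient $\twsh_\Lambda(M)/\sC_\Lambda(M)$. By exactness and Lemma \ref{generation}(2), it suffices to show that
\[ [G,F]_w\longrightarrow[LG,LF] \]
is bijective for $G$ basic and $F\in\twsh_\Lambda(M)$. Theorem \ref{key} and adjunction tell us that, for every sheaf $F'$, there is a bijection
\begin{equation}\label{classes}
\colim_n\,[G,F'_n]\xrightarrow{\ \sim\ }[LG,LF'],\qquad(f:G\to F'_n)\longmapsto(Lc_n)^{-1}\circ Lf.
\end{equation}
Take $F'=F$. Then every map $LG\to LF$ is the image of some $c_n^{-1}f$, which is a morphism of the quotient by Lemma \ref{generation}(1). This proves surjectivity.

For injectivity, suppose that a fraction $s^{-1}f$ maps to zero, where $f:G\to F'$ and $F'\in\twsh_\Lambda(M)$. Then $Lf=0$, so $c_n\circ f=0$ for some $n$ by \eqref{classes}. As $c_n$ is invertible in the quotient, $f$ is zero there, and so is $s^{-1}f$.

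\emph{Essential surjectivity.} Put $d=\dim M$, and assume that $\Lambda$ is covered by countably many $C^1$ submanifolds of dimension less than $d$. Since $\wsh_\Lambda(M)$ is idempotent complete, Lemma \ref{compact} and full faithfulness show that the essential image is a thick subcategory of $\Sh_\Lambda(M)^c$. By Proposition \ref{neeman}, it remains to prove that $Y\in\Sh_\Lambda(M)$ vanishes if $[LG,Y]=[G,Y]=0$ for all basic $G$.

Work in an analytic chart $U\cong\RR^d$ and fix $r>0$. The outward conormal of the open ball $B(c,r)$ meets $\Lambda$ exactly when $c$ lies in the image of $\Lambda\cap S^*U$ under the smooth map
\[ S^*U\longrightarrow\RR^d,\qquad(x,[\xi])\longmapsto x-r\,\xi/|\xi|. \]
By the dimension assumption, this image has measure zero. Letting $r$ vary, we see that the balls $B$ whose outward conormal avoids $\Lambda$ form a basis of the topology of $M$. For such a ball and any perfect $A$, the sheaf $A_B$ is basic by Proposition \ref{standard}(3). Hence $[A,\Gamma(B;Y)]=[A_B,Y]=0$. Perfect objects generate $\cV$, so $\Gamma(B;Y)=0$. Thus all stalks of $Y$ vanish, and $Y=0$.

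Finally, a subanalytic singular isotropic in $S^*M$ is a locally finite union of isotropic submanifolds, each of dimension at most $d-1$. It therefore satisfies the dimension assumption.
\end{proof}

\appendix
\section{Appendix: the colimit over all wrappings}

The notation $\wrap^+_\Lambda$ comes from \cite[Theorem 1.2]{Kuo}, which expresses the left adjoint as a filtered colimit over all wrappings of a sheaf. For completeness, we show that any such colimit agrees with $L$, however the filtered indexing category is modeled.

\begin{proposition}
Let $(F^w)_{w\in W}$ be a filtered diagram in $\Sh(M)$. Suppose that its transition maps are wrapping maps, and that every wrapping map out of any $F^w$ occurs as a transition map. Then each map $F^w\to Z\coloneqq\colim_WF^w$ identifies $Z$ with $LF^w$.
\end{proposition}

\begin{proof}
By Lemma \ref{invert}, $\Hom(Z,Y)=\Hom(F^w,Y)$ for $Y\in\Sh_\Lambda(M)$. So we only have to show that $Z\in\Sh_\Lambda(M)$.

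Let $k\geq0$ be admissible and time-independent. Let $L_k$ be the functor of Proposition \ref{adjoint} for the Hamiltonian $k$ and the closed set $\{k=0\}$, and let $N$ be the fiber of $\id\to L_k$. This endofunctor of $\Sh(M)$ preserves colimits, so $\colim_nN((F^w)^k_n)=N(L_kF^w)=0$. Hence, for $A$ perfect and $x\in M$, every map $A\to N(F^w)_x$ is killed by a transition map. It follows that $N(Z)_x=\colim_WN(F^w)_x=0$. Therefore $Z=L_kZ$, and $\msif(Z)\subseteq\{k=0\}$. The intersection of these sets over all $k$ is $\Lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem{Chiu1} S.-F. Chiu, \emph{Nonsqueezing property of contact balls}, Duke Math. J. 166 (2017).

\bibitem{Chiu2} S.-F. Chiu, \emph{Microlocal projector for complete flow}, arXiv:2112.00483.

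\bibitem{GKLW} S.~Ganatra, C.~Kuo, W.~Li and H.~Wu, \emph{Functors from Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.

\bibitem{GPS1} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).

\bibitem{GPS3} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. 34 (2024).

\bibitem{JT} X.~Jin and D.~Treumann, \emph{Brane structures in microlocal sheaf theory}, arXiv:1704.04291.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

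\bibitem{Kuo} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023); arXiv:2102.06791.

\bibitem{KL1} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem{KL2} C.~Kuo and W.~Li, \emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem{KSZ} C.~Kuo, V.~Shende and B.~Zhang, \emph{On the Hochschild cohomology of Tamarkin categories}, arXiv:2312.11447.

\bibitem{Liu} H.~Liu, \emph{Partially wrapped contact Fukaya categories of 1-jet spaces}, arXiv:2611.01689.

\bibitem{Nadler} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{Neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996).

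\bibitem{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem{Tamarkin} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem{Volpe} M.~Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\bibitem{Zhang} B.~Zhang, \emph{Non-linear microlocal cut-off functors}, Rend. Sem. Mat. Univ. Padova 156 (2026), 19--44.

\end{thebibliography}

\end{document}
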